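\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{bigthm}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{rem}[propo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Maximal operators and log-concave measures]
{The critical exponent for non-centered maximal operators related to log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every log-concave measure in $\R^d$, $d\ge2$, the non-centered Hardy-Littlewood maximal operator over Euclidean balls is bounded on $L^p$ for $p>2-2/d$, with a bound depending only on $d$ and $p$. This range is sharp, and for $d\ge3$ it is the exact range for the density $\exp(-|x'|_2-|x_d|)$. For cubes and diamonds, and for the strong maximal operator, we obtain boundedness for all $p>1$ and all log-concave measures. For Euclidean balls the full range $p>1$ is obtained in a class containing all Gaussian measures and all log-concave products of one-dimensional measures.
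\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

Let $\mu$ be a locally finite Borel measure in $\R^d$ and $\mathcal F$ a family of bounded open sets. They define the non-centered maximal operator
$$
M_\mu^{\mathcal F}f(x)=\sup_{x\in B\in\mathcal F,\ \mu(B)>0}\ \frac1{\mu(B)}\int_B|f|\,d\mu .
$$
We write $M^q_\mu$ when $\mathcal F$ consists of all balls of the $\ell^q$ norm $|\cdot|_q$. Thus $q=2,\infty,1$ correspond to Euclidean balls, cubes and diamonds.

If $d=1$ or $\mu$ is doubling, covering lemmas give the weak type $(1,1)$ of $M^q_\mu$, and hence its $L^p$-boundedness for $p>1$. For other measures the operator may be unbounded on every $L^p$ with $p<\infty$, and the basic problem is to find natural conditions on $\mu$ which can replace doubling.

Most of the known results concern radial measures. For the standard Gaussian measure, Sj\"ogren \cite{Sj} disproved the weak type $(1,1)$ of $M^2_\mu$, and Forzani, Scotto, Sj\"ogren and Urbina \cite{FSSU} proved its $L^p$-boundedness for $p>1$. Other radial measures are treated in \cite{SjSo,Va}. Outside the radial class, Li, Sj\"ogren and Wu \cite{LSW} dealt with $e^{x_1}dx$. Nowak, Sasso, Sj\"ogren and Stempak \cite{NSSS} considered $e^{-|x|_1}dx$ and obtained the range $p>1$ for cubes and diamonds, and for Euclidean balls when $d\le4$. Recently Bui and Ly \cite{BuLy} extended this to all $d$ and $q$, and to Laguerre-type measures. These proofs use the explicit form of the measure.

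The exponential measure is proposed in \cite{NSSS} as a model for more general non-radial and non-doubling measures. Here we treat the whole class of \emph{log-concave} measures
$$
d\mu(x)=e^{-V(x)}\,dx,\qquad V\colon\R^d\to(-\infty,\infty]\ \text{convex},
$$
where $V$ is finite on some non-empty open set. No smoothness, symmetry or finiteness of $\mu$ is assumed. The examples just mentioned suggest the range $p>1$. This turns out to be correct for cubes and diamonds, but for Euclidean balls there is a critical exponent
$$
p_d=2-\frac2d .
$$

By a \emph{ridge sum} with $n$ terms we mean a function $\sum_{i=1}^n\phi_i(\ip{\nu_i}{x})$, where $\nu_i\in\R^d\setminus\{0\}$ and each $\phi_i$ is convex, finite on an open interval and equal to $+\infty$ off that interval. We write $x=(x',x_d)$ with $x'\in\R^{d-1}$.

\begin{bigthm}\label{thm:main}
Let $d\ge2$.
\begin{itemize}
\item[(A)] Let $d\ge3$, $1<q<\infty$ and $d\mu(x)=\exp(-|x'|_2-|x_d|)\,dx$. Then $M^q_\mu$ is unbounded on $L^p(d\mu)$ for $1\le p\le p_d$, and it is not of weak type $(p,p)$ for $1\le p<p_d$.
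\item[(B)] Let $d\mu=e^{-V}dx$ be any log-concave measure in $\R^d$. Then $M^q_\mu$ is bounded on $L^p(d\mu)$ in each of the following cases:
\begin{itemize}
\item[(i)] $q\in\{1,\infty\}$ and $p>1$;
\item[(ii)] $1<q<\infty$, $p>1$ and $V$ is a ridge sum;
\item[(iii)] $1<q<\infty$ and $p>p_d$.
\end{itemize}
The norm is bounded in terms of $d$ and $p$ only, and in case {\rm(ii)} also the number of terms of $V$.
\end{itemize}
\end{bigthm}

In particular, the operator over Euclidean balls is bounded on $L^2(d\mu)$ for every log-concave measure, and $2$ is the least exponent for which this holds in all dimensions. In the plane the range is always $p>1$. Case (ii) contains the $L^p$ estimates for the Gaussian and exponential measures quoted above. It also covers Gaussian measures with arbitrary covariance and all products of one-dimensional log-concave measures. Laguerre-type measures which are not log-concave are covered by \cite{BuLy} but not by Theorem \ref{thm:main}.

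\begin{rem}
We prove {\rm(B)(i)} for the family of all polytopes with facet normals in a given finite set. So the strong maximal operator related to any log-concave measure is bounded on $L^p(d\mu)$ for $p>1$. We do not know whether a weak or restricted weak type estimate holds at $p=p_d$ in {\rm(B)(iii)} when $d\ge3$.
\end{rem}

The proof of (B) begins with a version of the slicing argument of \cite{LSW,NSSS}, which replaces $\mu$ by Lebesgue measure on a convex set $K$. We then describe the sets $B\cap K$ by means of Macbeath regions. These are a classical substitute for caps of convex bodies \cite{ELR,BaLa}; see \cite{BaPe} for a use in harmonic analysis. Two further steps form the core of the paper. The first reduces the maximal operator to a linear operator of Hardy type on $K$. The second finds the $L^p$ range of that operator from an $L^2$ inequality for a convex function and its Legendre transform. The exponent $p_d$ comes from the light cone, and the same number is the lower critical exponent for the positive Bergman operator in the tube over that cone \cite{BeBo}.

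Section \ref{sec:prep} contains preliminaries. Parts (A) and (B) are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Technical preliminaries}\label{sec:prep}

A \emph{body} is a non-empty bounded open convex set. The Lebesgue measure of a convex set, and integrals over it, are taken in its affine hull; a single point has measure $1$. Functions $f$ are non-negative and Borel measurable, and they are extended by $0$ outside their domains. We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum.

We shall work with two families. Given a finite set $N\subset\R^d\setminus\{0\}$, let $\mathcal P$ consist of all bounded sets of the form
$$
\{y: a_\nu<\ip\nu y<b_\nu\ \text{for all}\ \nu\in N\}.
$$
For a suitable $N$ it contains all cubes and diamonds. Let $\mathcal O$ consist of all bounded sets $\{\phi<1\}$, where $\phi(y)=\sum_1^d\phi_i(y_i)$ with convex $\phi_i\colon\R\to\R$. It contains all $\ell^q$ balls with $q<\infty$. When dealing with $\mathcal O$, we let $N$ be the standard basis.

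The constants $c,C$ and those implicit in $\lesssim$ and $\simeq$ may depend on the dimension, on $p$, on $\#N$, on the number of terms of a ridge sum, and on the parameters $A,a,\beta$ appearing below. They are otherwise independent of the bodies and convex functions involved.

For a body $K$, let $M_K^{\mathcal F}$ be the maximal operator related to the measure $\chi_K\,dx$.

\begin{propo}\label{prop:red}
Let $\mathcal F$ be a family of bodies and $1<p<\infty$. If
\begin{equation}\label{goal}
\|M^{\mathcal F}_Kf\|_{L^p(K)}\lesssim\|f\|_{L^p(K)}
\end{equation}
for all bodies $K$, then $M_\mu^{\mathcal F}$ is bounded on $L^p(d\mu)$, uniformly in log-concave $\mu$. If $V$ is a ridge sum with $n$ terms, \eqref{goal} is needed only for bodies which are strict sublevel sets of ridge sums with $n+d$ terms.
\end{propo}

\begin{proof}
By monotone convergence we may restrict $\mu$ to a large open cube, which adds $d$ terms to a ridge sum. Let $\Omega$ be the interior of $\{V<\infty\}$. For $l\in\mathbb Z$ put $\Omega_l=\{x\in\Omega:V(x)<l\}$ and $L_l=\Omega_l\setminus\Omega_{l-1}$.

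Let $B\in\mathcal F$ have positive measure, and let $m$ be the least integer such that $B$ meets $\Omega_m$. For $l\ge m$, the homothety with ratio $1/(l-m+1)$ about a point of $B\cap\Omega_m$ maps $B\cap\Omega_l$ into $B\cap\Omega_{m+1}$. Hence
$$
\mu(B)\ge e^{-m-1}(l-m+1)^{-d}\,|B\cap\Omega_l| .
$$
If $B$ meets $L_i$ and $L_j$, then $m\le i\wedge j$, and with $l=i\vee j$ we have
$$
e^{m-i}(l-m+1)^d\lesssim e^{-(i-j)_+}(1+|i-j|)^d .
$$
So for $f_i=f\chi_{L_i}$ and $x\in L_j$,
$$
M^{\mathcal F}_\mu f_i(x)\lesssim e^{-(i-j)_+}(1+|i-j|)^d\,M^{\mathcal F}_{\Omega_{i\vee j}}f_i(x).
$$
Now \eqref{goal} gives
$$
\|\chi_{L_j}M^{\mathcal F}_\mu f_i\|_{L^p(d\mu)}\lesssim e^{(i-j)/p-(i-j)_+}(1+|i-j|)^d\,\|f_i\|_{L^p(d\mu)} .
$$
The coefficient decays exponentially in $|i-j|$, and Young's inequality in $\ell^p(\mathbb Z)$ ends the proof.
\end{proof}

Let $K$ be a body and $x\in K$. The Macbeath region at $x$, translated to the origin, is the symmetric body
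$$
K_x=(K-x)\cap(x-K).
$$
If $y\in K\cap(x+AK_x)$, then $x=(y+A\tilde y)/(1+A)$ for some $\tilde y\in K$. Consequently,
\begin{equation}\label{harnack}
K_y\subset(1+A)K_x\quad\text{and}\quad \delta(y)\le(1+A)\delta(x),\qquad y\in K\cap(x+AK_x),
\end{equation}
for any positive concave function $\delta$ on $K$. It follows easily that
\begin{equation}\label{stable}
\tfrac12K_x\subset K_y\subset2K_x,\qquad y\in x+\tfrac12K_x .
\end{equation}
Define
$$
\eta_x(y)=\sup\{t\in(0,1]: y+tK_x\subset K\},\qquad y\in K .
$$
This is the distance from $y$ to $\partial K$ in the norm with unit ball $K_x$, truncated at $1$. If $S\subset K$ is a convex set of any dimension containing $x$ and $t\le1$, then $\eta_x\ge t$ on $tx+(1-t)S$. Thus
\begin{equation}\label{layer}
|\{y\in S:\eta_x(y)<t\}|\le d\,t\,|S|,\qquad t>0 .
\end{equation}

Write $\Delta_z\phi(x)=\phi(x+z)+\phi(x-z)-2\phi(x)$. Each term of a ridge sum $\phi=\sum_1^n\phi_i(\ip{\nu_i}\cdot)$ has non-negative second differences. Therefore, if $\Delta_z\phi(x)\le\delta$ for all $z$ in a set $Z$, then
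\begin{equation}\label{ridge}
\Delta_z\phi(x)\le n\delta\quad\text{whenever}\quad\ip{\nu_i}z\in\ip{\nu_i}Z\ \text{ for all } i .
\end{equation}

\begin{lemma}\label{lem:geom}
Let $B\in\mathcal P$ or $B\in\mathcal O$, and assume that $S=B\cap K$ is non-empty. Let $x$ be the centroid of $S$ and
$$
R=\{z:\ip\nu z\in\ip\nu{S-S}\ \text{for all}\ \nu\in N\}.
$$
Then
$$
S-S\subset(d+1)(K_x\cap R)\qquad\text{and}\qquad|K_x\cap R|\lesssim|S| .
$$
If $B\in\mathcal P$, then also $(K-x)\cap R\subset(d+1)^2K_x$.
\end{lemma}

\begin{proof}
Put $\kappa=1/(d+1)$. The classical inclusion $x-S\subset d(S-x)$ gives $x+\kappa(S-S)\subset S$. This implies the first assertion.

If $B\in\mathcal P$, it also implies $x+\kappa R\subset B$. Hence $\kappa((K-x)\cap R)\subset S-x$, and the other two assertions follow.

Let $B=\{\phi<1\}\in\mathcal O$ and $\delta=1-\inf_K\phi>0$. For each $y\in S$ we can write $x=\kappa y+(1-\kappa)\tilde y$ with $\tilde y\in S$, so $\phi(x)\le1-\kappa\delta$. We have $\Delta_z\phi(x)\le2\delta$ for $z\in\kappa(S-S)$. For $z\in\kappa(K_x\cap R)$ we then get from \eqref{ridge}
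$$
\phi(x+z)-\phi(x)=\Delta_z\phi(x)+\phi(x)-\phi(x-z)\le(2d+1)\delta .
$$
By convexity, $x+c(K_x\cap R)\subset S$ for some $c>0$.
\end{proof}

The next lemma rounds off symmetric bodies in such a way that nearby bodies have only boundedly many images. It is an elementary instance of the finiteness of the Nagata dimension of homogeneous Hadamard manifolds \cite{LaSc}.

\begin{lemma}\label{lem:round}
Let $0<t\le1/2$. To each symmetric body $Z$ one can assign an open symmetric parallelepiped $P(Z)$, from a countable family, so that
$$
t^{C}P(Z)\subset Z\subset P(Z),
$$
and so that $P$ takes at most $C$ values on any collection in which all pairs satisfy $tZ'\subset Z$.
\end{lemma}

\begin{proof}
Let $\mathbf B$ be the Euclidean unit ball and $\rho=\sqrt d/t$. By John's theorem, $g\mathbf B\subset Z\subset\sqrt d\,g\mathbf B$ for a matrix $g=na$, where $n$ is upper triangular unipotent and $a=\operatorname{diag}(a_i)$, $a_i>0$. Choose integers $k_i$ with $\rho^{k_i}\le a_i<\rho^{k_i+1}$, and let $b=\operatorname{diag}(\rho^{k_i-2i})$. By integer row operations,
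$$
b^{-1}nb=\gamma n_0,
$$
where $\gamma$ and $n_0$ are upper triangular unipotent, $\gamma$ has integer entries and $n_0$ has entries in $[0,1]$. Then $g=b\gamma\,(n_0b^{-1}a)$, and the matrix in parentheses and its inverse have norms at most $\rho^C$. So $P(Z)=\rho^{C'}b\gamma(-1,1)^d$ has the first property, for a suitable $C'$.

For $Z,Z'$ in a collection as in the statement, $g^{-1}g'$ and its inverse have norms at most $\rho$. Looking at the diagonal, we see that $b$ takes at most $3^d$ values. If $b=b'$, then
$$
b^{-1}n^{-1}n'b=(b^{-1}a)(g^{-1}g')(a'^{-1}b),
$$
and for $i<j$ the $(i,j)$ entry of this unipotent matrix is at most $\rho^{2i+1}\rho\,\rho^{-2j}\le1$ in modulus. Thus $\gamma^{-1}\gamma'=n_0(b^{-1}n^{-1}n'b)n_0'^{-1}$ is an integer matrix with bounded entries.
\end{proof}

Finally, a log-concave probability density in $\R^k$ with barycenter $0$ and identity covariance is $\lesssim1$ everywhere and $\gtrsim1$ in the ball of radius $1/9$ about $0$, see \cite[Theorem 5.14]{LoVe}. After an affine change of variables this reads as follows.

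\begin{lemma}\label{lem:lc}
Let $\phi\colon\R^k\to[0,\infty]$ be convex, with $\inf\phi=0$ and $0<v=\int e^{-\phi}<\infty$. Let $b$ and $\Sigma$ be the barycenter and the covariance matrix of the density $e^{-\phi}/v$. Then $\det\Sigma\simeq v^2$, and $\phi\lesssim1$ on $b+\mathcal E$ for some symmetric ellipsoid $\mathcal E$ with $|\mathcal E|\simeq v$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}(A)}\label{sec:A}

For $1<q<\infty$ the $\ell^q$ balls have $C^1$ boundaries, so each open half-space is an increasing union of such balls. Hence $M^q_\mu f(x)$ is at least the mean of $f$ over any open half-space containing $x$.

Let $T$ be large, and let $f$ be the characteristic function of
$$
Q=\{y:|y'|_2<1,\ T+1<y_d<T+2\}.
$$
Then $\mu(Q)\simeq e^{-T}$. For $\omega\in\R^{d-1}$ with $|\omega|_2<1$, the half-space $H_\omega=\{y:y_d>T-\ip\omega{y'}\}$ contains $Q$. Using polar coordinates, we find
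\begin{align*}
\mu(H_\omega)&\le e^{-T}\int_{\R^{d-1}}e^{-|y'|_2+\ip\omega{y'}}\,dy'\\
&\simeq e^{-T}\int_{S^{d-2}}(1-\ip\omega\theta)^{1-d}\,d\theta\simeq e^{-T}(1-|\omega|_2)^{-d/2}.
\end{align*}
Consider the points $x$ with
$$
2<r=|x'|_2<T/2,\qquad T-r+1<x_d<T-r+2 .
$$
Such a point lies in $H_\omega$ for $\omega=(1-1/r)x'/r$, so that $M_\mu^qf(x)\gtrsim r^{-d/2}$. The density of $\mu$ at $x$ is comparable to $e^{-T}$. Therefore
$$
\frac{\|M^q_\mu f\|^p_{L^p(d\mu)}}{\|f\|^p_{L^p(d\mu)}}\gtrsim\int_2^{T/2}r^{d-2-dp/2}\,dr,
$$
which is unbounded as $T\to\infty$ if $p\le p_d$. Moreover, $M^q_\mu f\gtrsim T^{-d/2}$ on a set of measure at least $c\,T^{d-1}\mu(Q)$. This excludes the weak type $(p,p)$ for $p<p_d$. \qed

\section{Proof of Theorem \ref{thm:main}(B)}\label{sec:B}

By Proposition \ref{prop:red}, it suffices to prove \eqref{goal} for $p<\infty$ in the following cases:
\begin{itemize}
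\item[(i)] $\mathcal F=\mathcal P$, $K$ is any body and $p>1$;
\item[(ii)] $\mathcal F=\mathcal O$, $K=\{V<l\}$ is a body given by a ridge sum $V$, and $p>1$;
\item[(iii)] $\mathcal F=\mathcal O$, $K$ is any body and $p>p_d$.
\end{itemize}

A \emph{window} is a set $W=\sum_1^m(-1,1)w_i$, where $0\le m\le d$ and the vectors $w_i$ are linearly independent. Its linear span is denoted by $L$. Given $W$ and $A\ge1$, put
$$
E_x=K_x\cap W,\qquad T_Wf(x)=\frac1{|E_x|}\int_{AE_x}f(x+y)\,dy,\qquad x\in K .
$$
Here $f$ vanishes outside $K$, and the measure is $m$-dimensional. In case (i) we let
$$
K^W=\{x\in K:(K-x)\cap W\subset AK_x\},
$$
which is relatively closed in $K$. In cases (ii) and (iii) we let $K^W=K$.

\begin{propo}\label{prop:window}
In each of the three cases and for each $A\ge1$,
$$
\|T_Wf\|_{L^p(K^W)}\lesssim\|f\|_{L^p(K)},
$$
uniformly in the window $W$.
\end{propo}

We first show how this implies the theorem. The point will be that the part of the maximal operator coming from $\eta_x\simeq2^{-j}$ involves locally only $O(j^d)$ windows, while each window contributes an exponentially small amount.

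\subsection*{Deduction of \eqref{goal} from Proposition \ref{prop:window}}
Let $S$ run over the non-empty sets $B\cap K$, $B\in\mathcal F$, and let $x$ and $R$ be associated with $S$ as in Lemma \ref{lem:geom}. For $j\ge1$ and $t=2^{-j}$ define
$$
M_jf(u)=\sup_{S\ni u}\frac1{|S|}\int_{\{y\in S:\ t<\eta_x(u)\wedge\eta_x(y)\le2t\}}f(y)\,dy .
$$
Then $M_K^{\mathcal F}f\le\sum_jM_jf$ in $K$. We shall find $\varepsilon>0$ such that
\begin{equation}\label{Mj}
\|M_jf\|_{L^p(K)}^p\lesssim j^d\,2^{-\varepsilon j}\,\|f\|^p_{L^p(K)},
\end{equation}
which gives \eqref{goal}. Fix $j$, and let $A$ be a large constant depending only on $d$.

\medskip
\noindent\textbf{Step 1: one window.}
For a window $W$ and $x,u\in K$, let
$$
F(x,u)=T_W\big(f\chi_{\{y\in K:\ \eta_x(u)\wedge\eta_x(y)<5t\}}\big)(x)
$$
and
$$
G_Wf(u)=\bigg(\int_{K^W\cap(u+L)}\frac{\chi_{AE_x}(u-x)}{|E_x|}\,F(x,u)^p\,dx\bigg)^{1/p},
$$
where $dx$ is Lebesgue measure in $u+L$. We claim that
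\begin{equation}\label{GW}
\|G_Wf\|^p_{L^p(K)}\lesssim t^\varepsilon\|f\|^p_{L^p(K)} .
\end{equation}
By Fubini's theorem, the left-hand side equals
$$
\int_{K^W}\frac1{|E_x|}\int_{K\cap(x+AE_x)}F(x,u)^p\,du\,dx .
$$
The set $Z_x=\{y\in K\cap(x+AE_x):\eta_x(y)<5t\}$ has $m$-dimensional measure $\lesssim t|E_x|$, by \eqref{layer}. Choose $s>1$ such that $p/s$ is still in the range of exponents of the case considered. By H\"older's inequality, $F(x,u)\lesssim[T_W(f^s)(x)]^{1/s}$ for all $u$. If $u\notin Z_x$ in the inner integral, then $F(x,u)$ involves only the values of $f$ on $Z_x$, and this bound improves by a factor $t^{1-1/s}$. So the double integral is at most
$$
C\big(t+t^{p-p/s}\big)\int_{K^W}[T_W(f^s)(x)]^{p/s}\,dx,
$$
and \eqref{GW} follows from Proposition \ref{prop:window}.

\medskip
\noindent\textbf{Step 2: choice of windows.}
Apply Lemma \ref{lem:round} with $t/(d+2)$ in place of $t$, and assign to $S$ the parallelepiped $P=P(K_x)$. Then $t^{C_1}P\subset K_x\subset P$ with $C_1=C_1(d)$. Let $K(P)$ be the union of the open sets $\{y\in S:\eta_x(y)>t\}$ over all $S$ to which $P$ is assigned. For $y$ in such a set, \eqref{harnack} and Lemma \ref{lem:geom} give $tK_x\subset K_y\subset(d+2)K_x$. Lemma \ref{lem:round} therefore implies
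\begin{equation}\label{overlap}
\sum_P\chi_{K(P)}\lesssim1 .
\end{equation}

The set $R\cap P$ is an intersection of $\#N+d$ slabs $\{|\ell_i|<1\}$, where the linear forms $\ell_i$ are determined by $N$ and $P$ up to scalar factors. Select $d$ of these forms whose determinant has maximal modulus. By Cramer's rule, the others are linear combinations of them with coefficients in $[-1,1]$. So the parallelepiped defined by the selected slabs lies between $R\cap P$ and $d(R\cap P)$. Rounding up its edges, we obtain
$$
\Pi=\sum_{i=1}^d(-s_i,s_i)\,b_i,\qquad R\cap P\subset\Pi\subset2d(R\cap P).
$$
Here $b_i\in\partial P$, and the $s_i\le2d$ are integer powers of $2$. For a given $P$ there are only boundedly many possible bases $(b_i)$.

Write $\Pi=W+D_0$, where $D_0$ is the sum of the segments with $s_i<t^{C_1+1}/(4d(d+1))$, and the window $W$ is the sum of the remaining ones. For a given $P$, there are $O(j^d)$ possibilities for the pair consisting of $W$ and the set of edge directions of $D_0$. Put $D=(d+1)D_0$. Then
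$$
D\subset\tfrac t4K_x,\qquad \tfrac12E_x+D_0\subset K_x\cap\Pi\subset2E_x+D_0 .
$$
Also $K_x\cap R\subset K_x\cap\Pi\subset2d(K_x\cap R)$. With $A_0=2(d+1)$, Lemma \ref{lem:geom} now yields
\begin{equation}\label{product}
S-S\subset A_0E_x+D,\qquad|A_0E_x+D|\lesssim|S| .
\end{equation}
Notice that $E_x$ and $D$ span complementary subspaces.

\medskip
\noindent\textbf{Step 3: a pointwise estimate.}
Let $u\in S$, and let $g$ be the restriction of $f$ to the domain of integration in the definition of $M_jf(u)$. We may assume $\eta_x(u)>t$, since otherwise $g=0$. Clearly $g\le f_P:=f\chi_{K(P)}$. By \eqref{product},
\begin{equation}\label{fubini}
\frac1{|S|}\int_Sg\lesssim\frac1{|D|}\int_D\bigg(\frac1{|E_x|}\int_{A_0E_x}g(u+z+y)\,dy\bigg)dz .
\end{equation}
We claim that the inner mean is at most $C\,G_Wf_P(u+z)$.

Fix $z\in D$. Then $u+z\in K$ and $\eta_x(u+z)\le\eta_x(u)+t/4$. Write $u=x+e+z_0$ with $e\in A_0E_x$ and $z_0\in D$, and consider the points
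$$
\tilde x=x+z_0+z+w,\qquad w\in\tfrac14E_x .
$$
They form a subset of $u+z+L$ of measure $4^{-m}|E_x|$. They also lie in $x+\frac12K_x$, so \eqref{stable} gives $\frac12E_x\subset E_{\tilde x}\subset2E_x$ and $\eta_{\tilde x}\le2\eta_x$. For $y\in A_0E_x$, and in particular for $y=0$, we have
$$
u+z+y-\tilde x=e+y-w\in AE_{\tilde x}
$$
if $A$ is large. If $g(u+z+y)\ne0$, then
$$
\eta_{\tilde x}(u+z)\wedge\eta_{\tilde x}(u+z+y)\le2(2t+t/4)<5t .
$$
Thus the inner mean in \eqref{fubini} is at most $CF(\tilde x,u+z)$ for each $\tilde x$, where $F$ is formed with $f_P$.

The claim follows once we know that $\tilde x\in K^W$, and this needs proof only in case (i). Let $w'\in(K-\tilde x)\cap W$. Then $\tilde x+w'-x$ belongs to $K-x$ and to $2D+2W\subset2dA_0R$. By the last assertion of Lemma \ref{lem:geom}, it belongs to $CK_x$. Hence $w'\in AK_{\tilde x}$ if $A$ is large, as required.

\medskip
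\noindent\textbf{Step 4: summation.}
Let $\mathcal M$ be the composition of the one-dimensional Hardy-Littlewood maximal operators in the edge directions of $D$. It is bounded on $L^p(\R^d)$, uniformly in these directions. Step 3 shows that
$$
(M_jf)^p\lesssim\sum_P\sum_{(W,\mathcal M)}\big(\mathcal MG_Wf_P\big)^p ,
$$
where the inner sum has $O(j^d)$ terms for each $P$. Integrating and using \eqref{GW} and \eqref{overlap}, we get \eqref{Mj}. \qed

\medskip

It remains to prove Proposition \ref{prop:window}. The operator $T_W$ is bounded on $L^\infty$, and it is the identity if $m=0$. It acts separately on each section $K\cap(x+L)$, whose Macbeath region at $x$ is $K_x\cap L$. In cases (i) and (iii) we may therefore work in $\R^m$, $1\le m\le d$, and assume after a linear transformation that $W=(-1,1)^m$. In these two cases $Q$ runs over a tiling of $\R^m$ by half-open unit cubes.

\subsection*{Proof of Proposition \ref{prop:window}, case (i)}
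For $x\in K^W\cap Q$ we have $K\cap Q\subset K\cap(x+W)\subset x+AE_x$, and so
$$
T_Wf(x)\lesssim\frac1{|K\cap Q|}\int_{Q+AW}f .
$$
Integrating in $x$ and summing over $Q$, we obtain the estimate for $p=1$. The rest follows by interpolation. \qed

\subsection*{Proof of Proposition \ref{prop:window}, case (ii)}
Let $V$ have the directions $\nu_1,\dots,\nu_n$. For $x\in K$ put
$$
\delta(x)=l-V(x),\qquad r_i(x)=\sup_{z\in K_x}\ip{\nu_i}z,\qquad R_x=\{z:|\ip{\nu_i}z|<r_i(x)\ \text{for all}\ i\}.
$$
We first show that
\begin{equation}\label{same}
cK_x\subset K_{\tilde x}\quad\text{if}\quad \tilde x\in K\cap(x+\tfrac12R_x)\ \text{ and }\ \delta(\tilde x)\ge\delta(x)/2 .
\end{equation}
Let $\xi$ be a subgradient of $V$ at $x$. For $z\in K_x$ we have $\Delta_zV(x)\le2\delta(x)$ and $\ip\xi z\le\delta(x)$. By \eqref{ridge},
$$
0\le V(x+z)-V(x)-\ip\xi z\le2n\delta(x),\qquad z\in R_x .
$$
Since $K_x\subset R_x$, it follows that $V(\tilde x+z)-V(\tilde x)\le(2n+1)\delta(x)$ for $z\in\frac12K_x$. Convexity now gives \eqref{same}.

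Write $T_W=\sum_{j\ge1}T^j$, where $T^jf(x)=T_W(f\chi_{\{t<\eta_x\le2t\}})(x)$ and $t=2^{-j}$. By \eqref{layer}, the norm of $T^j$ on $L^\infty$ is $O(2^{-j})$. Its norm on $L^1$ is at most the supremum over $y\in K$ of
\begin{equation}\label{column}
\int_{Y}\frac{dx}{|E_x|},\qquad Y=\{x\in K: y-x\in AE_x,\ \eta_x(y)>t\},
\end{equation}
the integral being taken in $y+L$.

For $x\in Y$ we have $y\in x+AK_x$ and $x\in y+(A/t)K_y$. By \eqref{harnack}, each of the numbers $\delta(x),r_1(x),\dots,r_n(x)$ then ranges over $O(j)$ dyadic intervals. Further, $|\ip{\nu_i}{x-y}|\le Ar_i(x)$. So $Y$ splits into $O(j^{n+1})$ parts such that any two points of the same part satisfy the hypotheses of \eqref{same}. If $x_0$ is a point of one part, this part lies in $y+CE_{x_0}$, and $|E_x|\simeq|E_{x_0}|$ on it. Hence \eqref{column} is $O(j^{n+1})$. By interpolation, the norms of $T^j$ on $L^p$ are summable for $p>1$. \qed

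\subsection*{Proof of Proposition \ref{prop:window}, case (iii)}
For $x\in K\cap Q$, the body $K'=K\cap(Q+AW)$ contains $K\cap(x+AE_x)$ and satisfies $E_x\subset K'_x\subset(A+1)E_x$. These bodies have bounded overlap, so the window can be removed. That is, it is enough to show that for every body $K\subset\R^m$ the operator
\begin{equation}\label{hardy}
Tf(x)=\frac1{|K_x|}\int_{K\cap(x+AK_x)}f(y)\,dy
\end{equation}
is bounded on $L^p(K)$ for $p>1\vee(2-2/m)$, uniformly in $K$. If $m=1$, it is controlled by the Hardy-Littlewood maximal operator. Let $m=k+1\ge2$.

We shall deduce this from a result on convex functions of $k$ variables. Let $U\subset\R^k$ be a body, and let $\psi$ be a bounded convex function on $U$, extended by $+\infty$. Define
$$
\psi^*(\xi)=\sup_{y\in U}\big(\ip y\xi-\psi(y)\big),\qquad\Phi(y,\xi)=\psi(y)+\psi^*(\xi)-\ip y\xi .
$$
We call $\Phi$ the \emph{gap function} of $\psi$. It is convex in each variable, $\inf_y\Phi(y,\xi)=0$, and $\min_\xi\Phi(y,\xi)=0$ for $y\in U$. Put
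$$
v(\xi)=\int_Ue^{-\Phi(y,\xi)}\,dy,\qquad v^*(y)=\int_{\R^k}e^{-\Phi(y,\xi)}\,d\xi,\qquad\xi\in\R^k,\ y\in U .
$$
Both integrals are finite. Let $X(\xi)$ and $\Xi(y)$ be the barycenters of $e^{-\Phi(\cdot,\xi)}$ and $e^{-\Phi(y,\cdot)}$, respectively. These maps are the gradients of the smooth, strictly convex functions
$$
\Lambda(\xi)=\log\int_Ue^{\ip y\xi-\psi(y)}dy\qquad\text{and}\qquad y\mapsto\log\int_{\R^k}e^{\ip y\xi-\psi^*(\xi)}d\xi,
$$
whose Hessians are the corresponding covariance matrices. We use them as changes of variables, as in \cite{Kl}. Both are injective. Also, $X$ maps $\R^k$ onto $U$, because $\Lambda(\xi)-\ip x\xi\to\infty$ as $|\xi|_2\to\infty$ for each $x\in U$. Lemma \ref{lem:lc} gives
\begin{equation}\label{bary}
\det DX\simeq v^2,\quad\det D\Xi\simeq(v^*)^2,\quad\Phi(X(\xi),\xi)\lesssim1,\quad\Phi(y,\Xi(y))\lesssim1 .
\end{equation}

\begin{propo}\label{prop:leg}
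Let $A\ge1$ and $2-2/(k+1)<p<\infty$. Then
$$
\int_{\R^k}\bigg(\frac1{v(\xi)}\int_{\{y:\,\Phi(y,\xi)\le A\}}f(y)\,dy\bigg)^pv(\xi)^2\,d\xi\lesssim\int_Uf(y)^p\,dy .
$$
\end{propo}

Assuming this for the moment, we estimate \eqref{hardy}. Write
$$
K=\{(y',y_m):y'\in U,\ 0<y_m-g(y')<\theta(y')\},
$$
with $g$ bounded and convex and $\theta$ positive and concave on $U$. By reflection, it suffices to consider the points $x=(x',g(x')+w)$ with $0<w\le\theta(x')/2$. Fix $w>0$, take $\psi=g/w$, and write $x'=X(\xi)$.

The affine function
$$
y\mapsto y_m/w+\psi^*(\xi)-\ip{y'}\xi=\Phi(y',\xi)+(y_m-g(y'))/w
$$
is positive on $K$ and $\lesssim1$ at $x$. By \eqref{harnack}, it is bounded by a constant $A'\ge1$ on $K\cap(x+AK_x)$. Therefore
$$
\int_{K\cap(x+AK_x)}f\le w\int_{\{y':\,\Phi(y',\xi)\le A'\}}f_w(y')\,dy',
$$
where
$$
f_w(y')=\frac1w\int_0^{A'w}f(y',g(y')+s)\,ds .
$$

Next we bound $|K_x|$ from below. By Lemma \ref{lem:lc}, $0\le\Phi(\cdot,\xi)\le C_2$ on $x'+\mathcal E$, where $C_2\ge1$ and $|\mathcal E|\simeq v(\xi)$. For $z'\in\mathcal E/(4C_2)$, convexity and concavity give
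$$
|\Phi(x'+z',\xi)-\Phi(x',\xi)|\le\tfrac14,\qquad\theta(x'+z')\ge\tfrac34\theta(x')\ge\tfrac32w .
$$
If also $|s|<w/4$, the point $x+(z',w\ip\xi{z'}+s)$ lies above the graph of $g$ at a height in $(w/2,3w/2)$, and so it is in $K$. These increments form a symmetric set, whence $|K_x|\gtrsim w\,v(\xi)$. We conclude that
$$
Tf(x)\lesssim\frac1{v(\xi)}\int_{\{y':\,\Phi(y',\xi)\le A'\}}f_w(y')\,dy' .
$$
Since $dx'\simeq v(\xi)^2d\xi$, Proposition \ref{prop:leg} yields
$$
\int_{\{x':\,\theta(x')\ge2w\}}\big[Tf(x',g(x')+w)\big]^p\,dx'\lesssim\int_Uf_w(y')^p\,dy' .
$$
Integration in $w$ and the one-dimensional Hardy inequality complete case (iii). \qed

\subsection*{Proof of Proposition \ref{prop:leg}}
For a non-negative kernel $\mathcal K$ on $U\times\R^k$, let $\|\mathcal K\|$ be the norm of the associated operator from $L^2(U)$ to $L^2(\R^k)$. For a body $S$ containing $0$, let $\alpha(S)\ge1$ be the least number $h$ such that $-S\subset hS$. Define
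$$
S(y,\xi)=\{z:\Phi(y+z,\xi)<\Phi(y,\xi)+1\},\qquad H(y,\xi)=\alpha(S(y,\xi)).
$$
By convexity,
\begin{equation}\label{section}
\{x:\Phi(x,\xi)<h\}\subset y+h\,S(y,\xi),\qquad h\ge1 .
\end{equation}
We need two $L^2$ estimates.

\begin{lemma}\label{lem:asym}
For $A\ge1$ and $0\le a<1/2$, one has $\|H^a\chi_{\{\Phi\le A\}}\|\lesssim1$.
\end{lemma}

\begin{lemma}\label{lem:vol}
For $A\ge1$ and $0<\beta<1/(k+1)$, one has
$$
\|\chi_{\{\Phi(y,\xi)\le A,\ v^*(y)v(\xi)\ge\lambda\}}\|\lesssim\lambda^{-\beta},\qquad\lambda>0 .
$$
\end{lemma}

We first derive the proposition from Lemma \ref{lem:vol}. Split the operator in Proposition \ref{prop:leg} as $\sum_{j\ge0}T_j$. Here $T_0$ is obtained by restricting the kernel to $v^*(y)v(\xi)<2$, and $T_j$, $j\ge1$, by restricting it to $2^j\le v^*(y)v(\xi)<2^{j+1}$. Let $\|T_j\|_p$ be the norm from $L^p(dy)$ to $L^p(v^2d\xi)$. The full operator has norm at most $e^A$ on $L^\infty$, and $\|T_0\|_1\le2e^A$. So we need only consider $j\ge1$ and $p\le2$. Lemma \ref{lem:vol} says that
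\begin{equation}\label{L2}
\|T_j\|_2\lesssim2^{-j\beta}.
\end{equation}
We claim that it also implies
\begin{equation}\label{L1}
\|T_j\|_1\lesssim2^{j(1-2\beta)} .
\end{equation}

Fix $y_0\in U$ and let $\Gamma=\{\xi:\Phi(y_0,\xi)\le A,\ v^*(y_0)v(\xi)\ge2^j\}$. For \eqref{L1} it is enough to show that $|\Gamma|\lesssim2^{-2j\beta}v^*(y_0)$. Choose $\xi_0$ with $\Phi(y_0,\xi_0)=0$ and let $G=\{\xi:\Phi(y_0,\xi)\le1\}$. By convexity,
$$
\xi-\xi_0\in(1+\Phi(y_0,\xi))(G-\xi_0),\qquad\xi\in\R^k ,
$$
and in particular $|G|\simeq v^*(y_0)$. Let $Y-y_0$ be the interior of the polar set of $G-G$. John's theorem gives $|Y|\gtrsim1/v^*(y_0)$. For $y\in Y$ and all $\xi$ we have $|\ip{y-y_0}{\xi-\xi_0}|\le1+\Phi(y_0,\xi)$. Moreover,
$$
\ip y\xi-\psi^*(\xi)=\psi(y_0)+\ip{y-y_0}{\xi_0}+\big[\ip{y-y_0}{\xi-\xi_0}-\Phi(y_0,\xi)\big],
$$
and the expression in brackets lies between $-1-2\Phi(y_0,\xi)$ and $1$. Thus the supremum over $\xi$ of the left-hand side is finite. Since $Y$ is open, it follows that $Y\subset U$ and that this supremum equals $\psi(y)$. Hence
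$$
\Phi(y,\xi)\le2+2\Phi(y_0,\xi),\qquad y\in Y,\ \xi\in\R^k .
$$
In particular, $v^*(y)\ge e^{-4}|G|\gtrsim v^*(y_0)$. So on $Y\times\Gamma$ we have $\Phi\le2A+2$ and $v^*v\gtrsim2^j$. Testing Lemma \ref{lem:vol} on $\chi_Y$ gives $|Y||\Gamma|\lesssim2^{-2j\beta}$, and \eqref{L1} follows.

Interpolating between \eqref{L2} and \eqref{L1}, we get
$$
\|T_j\|_p\lesssim2^{j(2(1-\beta)/p-1)},\qquad1\le p\le2 .
$$
This is summable if $p>2(1-\beta)$. As $\beta$ can be taken arbitrarily close to $1/(k+1)$, the proposition follows. It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:asym}]
We use induction on $k$.

\medskip
\noindent\textbf{Dimension $\boldsymbol{k=1}$.}
Let $I_\xi$ be the interval $\{y:\Phi(y,\xi)<A+1\}$, let $b(\xi)$ be its length, and put
$$
r(y)=\sup\{z>0:\Delta_z\psi(y)<1\}.
$$
Assume $\Phi(y,\xi)\le A$ and write $S(y,\xi)=(-s_-,s_+)$. The functions $\psi$ and $\Phi(\cdot,\xi)$ have the same second differences. If $0<z<s_-\wedge s_+$, then $\Delta_z\psi(y)<2$, so $z/2\le r(y)$. If $0<z<r(y)$, then $\Phi(y\pm z,\xi)<2A+1$, so $z\le(2A+1)(s_-\wedge s_+)$ by \eqref{section}. Also $S(y,\xi)\subset I_\xi-y\subset(A+1)S(y,\xi)$. Therefore
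$$
r(y)\simeq s_-\wedge s_+\simeq\operatorname{dist}(y,\partial I_\xi),\qquad H(y,\xi)\simeq b(\xi)/r(y).
$$
Since $a<1/2$, this implies
\begin{equation}\label{schur1}
\int_{\{y:\,\Phi(y,\xi)\le A\}}H(y,\xi)^a\,r(y)^{-1/2}\,dy\lesssim b(\xi)^{1/2}.
\end{equation}

Now fix $y$. If $\Phi(y,\xi)\le A$ and $b(\xi)>2s$, then $y+s$ or $y-s$ lies in $I_\xi$. So for one choice of sign
$$
|\psi(y\pm s)-\psi(y)\mp s\xi|\le A+1 .
$$
The set of such $\xi$ has measure $\lesssim1/s$. Summing over dyadic values $s\gtrsim r(y)$, and using $a<1/2$ again, we obtain
\begin{equation}\label{schur2}
\int_{\{\xi:\,\Phi(y,\xi)\le A\}}H(y,\xi)^a\,b(\xi)^{1/2}\,d\xi\lesssim r(y)^{-1/2}.
\end{equation}
Schur's test with \eqref{schur1} and \eqref{schur2} gives the result.

\medskip
\noindent\textbf{Dimension $\boldsymbol{k\ge2}$.}
Write $y=(y',y_k)$ and $\pi y=y'$. For any body $S$ containing $0$,
\begin{equation}\label{submult}
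\alpha(S)\le3\,\alpha(S\cap\ker\pi)\,\alpha(\pi S).
\end{equation}
Indeed, call the last two factors $h_1$ and $h_2$. Given $x\in S$, choose $z\in S$ with $\pi z=-\pi x/h_2$. Then $s=(x+h_2z)/(1+h_2)$ lies in $S\cap\ker\pi$, and
$$
-x=h_2z-(1+h_2)s\in\big(h_2+(1+h_2)h_1\big)S\subset3h_1h_2S .
$$

The function $\widetilde\psi(y',\xi_k)=\inf_{y_k}(\psi(y',y_k)-y_k\xi_k)$ is bounded and convex in $y'\in\pi U$. We split $\Phi=\Phi_1+\Phi_2$, where
$$
\Phi_1=\psi(y)-\widetilde\psi(y',\xi_k)-y_k\xi_k,\qquad
\Phi_2=\widetilde\psi(y',\xi_k)+\psi^*(\xi)-\ip{y'}{\xi'} .
$$
For fixed $y'$, $\Phi_1$ is the gap function of $\psi(y',\cdot)$ at $(y_k,\xi_k)$. For fixed $\xi_k$, $\Phi_2$ is the gap function of $\widetilde\psi(\cdot,\xi_k)$ at $(y',\xi')$. Let $S_1,H_1$ and $S_2,H_2$ be the objects associated with these two gap functions.

Assume $\Phi(y,\xi)\le A$, so that $0\le\Phi_1,\Phi_2\le A$. We have $S(y,\xi)\cap\ker\pi=\{0\}\times S_1$. Since $\Phi_2=\inf_{y_k}\Phi$,
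$$
\pi S(y,\xi)=\{z':\Phi_2(y'+z',\xi)<\Phi_2(y',\xi)+\Phi_1(y,\xi_k)+1\},
$$
and this set lies between $S_2$ and $(A+1)S_2$. So \eqref{submult} gives
$$
H^a\chi_{\{\Phi\le A\}}\lesssim H_1^a\chi_{\{\Phi_1\le A\}}\cdot H_2^a\chi_{\{\Phi_2\le A\}} .
$$
The first factor on the right depends only on $(y',y_k,\xi_k)$, and the second only on $(y',\xi',\xi_k)$. Their product is thus the kernel of a composition
$$
L^2(dy'\,dy_k)\longrightarrow L^2(dy'\,d\xi_k)\longrightarrow L^2(d\xi'\,d\xi_k).
$$
The first operator is bounded by the one-dimensional case, applied for each $y'$. The second is bounded by the induction hypothesis, applied for each $\xi_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vol}]
By Lemma \ref{lem:asym} with $a=0$, we may assume $\lambda\ge1$. Let $h=\lambda^{2/(k+1)}$ and $a=(k+1)\beta/2<1/2$. By the same lemma, the part of the kernel where $H>h$ has norm $\lesssim h^{-a}=\lambda^{-\beta}$.

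Assume now that $\Phi(y,\xi)\le A$ and $H(y,\xi)\le h$, and write $X=X(\xi)$, $\Xi=\Xi(y)$. We claim that
\begin{equation}\label{reverse}
\Phi(X,\Xi)\le Ch .
\end{equation}
For $y+z\in U$ one has the identity
$$
\Phi(y+z,\Xi)+\Phi(y,\xi)=\Phi(y+z,\xi)+\Phi(y,\Xi)+\ip z{\xi-\Xi} .
$$
By \eqref{bary} and \eqref{section}, $X-y\in C_3S(y,\xi)$ for a constant $C_3$. Hence $z=-(X-y)/(C_3h)$ belongs to $S(y,\xi)$. For this $z$ the first two terms on the right are bounded, and the left-hand side is non-negative. So $\ip{X-y}{\xi-\Xi}\lesssim h$. The identity with $z=X-y$ then gives \eqref{reverse}.

The remaining part of the kernel is therefore at most
$$
\lambda^{-1}\,v^*(y)\,v(\xi)\,\chi_{\{\Phi(X(\xi),\Xi(y))\le Ch\}} .
$$
By \eqref{bary}, the factors $v$ and $v^*$ are comparable to the square roots of the Jacobians of the injective maps $X$ and $\Xi$. Changing variables by these maps, we see that the norm of this kernel is at most $C\lambda^{-1}\|\chi_{\{\Phi\le Ch\}}\|$.

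Finally, the gap function of $\psi/h$ is $\Phi(y,h\xi)/h$. Applying Lemma \ref{lem:asym} with $a=0$ to $\psi/h$ and rescaling $\xi$, we get $\|\chi_{\{\Phi\le Ch\}}\|\lesssim h^{k/2}$. Since $\lambda^{-1}h^{k/2}=\lambda^{-1/(k+1)}\le\lambda^{-\beta}$, the lemma follows.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\end{document}
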